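\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\f}{\mathfrak}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Distinguished standard modules]{Multiplicities of Distinguished Standard Modules of Real Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a real reductive group and let $H$ be the group of fixed points of an involution $\sigma$. We compute $\dim\Hom_H(\pi,\CC)$ for every irreducible generic representation $\pi$ of $G$. When $\sigma$ is quasi-split we compute this number, and all the higher Ext groups, for every standard module, and hence for every tempered representation. The answer is a finite count of double cosets in a maximal compact subgroup, determined by the Langlands data. It holds at all parameters, including the singular ones and the points of reducibility.
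\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the group of real points of a connected reductive group, let $\sigma$ be an algebraic involution of $G$, and let $H=G^\sigma$. Fix a Cartan involution $\theta$ commuting with $\sigma$, and put $K=G^\theta$ and $L=K\cap H$. Gothic letters denote complexified Lie algebras, and
$$\f g=\f k\oplus\f p=\f h\oplus\f s$$
are the eigenspace decompositions for $\theta$ and $\sigma$. We call $\sigma$ \emph{quasi-split} if $\f s$ contains a regular semisimple element of $\f g$. This holds for all Galois pairs, and for pairs such as $(\GL_n(\RR),O(p,q))$, $(\mathrm{Sp}_{2n}(\RR),\GL_n(\RR))$ and $(U(p,q),O(p,q))$. It does not require $G$ to be quasi-split.

Let $\omega$ be a character of $H$ which is trivial on the identity component and on the image of $G_{sc}^\sigma$. Here $G_{sc}$ is the group of real points of the simply connected cover of the derived group. The main case is $\omega=1$. For a Casselman--Wallach representation $\pi$ of $G$ put
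$$m(\pi,\omega)=\dim\Hom_H(\pi,\omega).$$
We say that $\pi$ is distinguished if this number is not zero.

We use the Langlands classification in Vogan's form. A \emph{Langlands datum} $\Gamma=(\Lambda,T,\chi,\nu,\delta)$ consists of the following.
\begin{itemize}
\item An element $\Lambda\in\sqrt{-1}\,\mathrm{Lie}(K)$ whose centralizer $G_1$ is quasi-split. Put $K_1=K\cap G_1$. Let $\f u$ and $\bar{\f u}$ be the sums of the positive and of the negative eigenspaces of $\mathrm{ad}\,\Lambda$, and let $d=\dim(\f u\cap\f k)$.
\item A maximally split $\theta$-stable Cartan subgroup $T=MA$ of $G_1$, where $M=T\cap K$.
\item A character $\chi$ of $M$ with differential $\langle\Lambda,\cdot\rangle+\rho(\f u)$, and an element $\nu\in\f a^*$.
\item A fine $K_1$-type $\delta$ containing $\chi$. Its $\chi$-eigenspace $\delta[\chi]$ is a line.
\end{itemize}
The datum determines a standard module $S(\Gamma)$. Every irreducible representation is the unique irreducible quotient of some $S(\Gamma)$. These notions are recalled in Section \ref{sec:prelim}.

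An indivisible root $\alpha$ of $\f a$ in $\f g_1$ is \emph{bad} if its rank one subalgebra is $\f{sl}_2(\RR)$ and $\chi(\alpha^\vee(-1))=-1$. Otherwise it is \emph{good}. Let $\rho_\Gamma$ be the half sum of a positive system for the good roots orthogonal to $\nu$. Let $K_\Gamma$ be the group of elements of $K_1$ which normalize $\f a$ and fix $\chi$, $\nu$ and $\rho_\Gamma$. It acts by a character $\tau$ on the line
$$\delta[\chi]\otimes{\textstyle\bigwedge^d}(\bar{\f u}\cap\f k).$$
The quotient $K_\Gamma/M$ is the $R$-group of the datum. The restriction $\tau|_M$ is the highest weight of the lowest $K$-type of the discrete series from which $S(\Gamma)$ is induced \cite[\S6.6]{V2}.

For $x\in K$ let $\sigma_x$, $\f h_x$, $L_x$, $\omega_x$ be the conjugates of $\sigma$, $\f h$, $L$, $\omega$ by $x$. Let $\Omega_\Gamma$ be the set of $x\in K$ such that $\sigma_x$ preserves $\f a$, fixes no root of $\f a$ in $\f g_1$, and satisfies
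$$\sigma_x\Lambda=-\Lambda,\qquad \sigma_x\nu=-\nu,\qquad\sigma_x\rho_\Gamma=-\rho_\Gamma .$$
The set $K_\Gamma\backslash\Omega_\Gamma/L$ is finite. Put
$$m(\Gamma,\omega)=\#\big\{x\in K_\Gamma\backslash\Omega_\Gamma/L\ :\ \tau=\omega_x\text{ on }K_\Gamma\cap L_x\big\}.$$

\begin{thm}\label{thm:generic}
Let $\sigma$ be any involution of $G$, and let $\pi$ be an irreducible generic representation of $G$ with Langlands datum $\Gamma$. Then $m(\pi,\omega)=m(\Gamma,\omega)$.
\end{thm}

This will follow from a formula for all standard modules.

\begin{thm}\label{thm:main}
Suppose that $\sigma$ is quasi-split. For every Langlands datum $\Gamma$ and every $i\ge0$,
$$\dim\Ext^i_{\f h,L}(S(\Gamma),\omega)=\sum_{x\in K_\Gamma\backslash\Omega_\Gamma/L}\dim\Big(\tau\otimes\omega_x^{-1}\otimes{\textstyle\bigwedge^i}(\f a\cap\f h_x)\Big)^{K_\Gamma\cap L_x}.$$
In particular $m(S(\Gamma),\omega)=m(\Gamma,\omega)$.
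\end{thm}

Irreducible tempered representations are standard modules, so their multiplicities are determined too. For general irreducible representations we obtain a bound.

\begin{cor}\label{cor:bound}
Suppose that $\sigma$ is quasi-split, and let $\pi$ be an irreducible representation with Langlands datum $\Gamma$. Then $m(\pi,\omega)\le m(\Gamma,\omega)$, and there is an irreducible tempered representation $\pi'$ with $m(\pi',\omega)=m(\Gamma,\omega)$. Hence the largest multiplicity of an irreducible representation is attained by a tempered one.
\end{cor}

\begin{rem}
a) The hypothesis of Theorem \ref{thm:main} is necessary. If $x\in\Omega_\Gamma$, then $\sigma_x$ negates $\Lambda$ and an element of $\f a$ that is regular in $\f g_1$, so $\sigma$ is quasi-split. For any other $\sigma$ the set $\Omega_\Gamma$ is always empty, while the standard module of the trivial representation is distinguished.

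b) The inequality in Corollary \ref{cor:bound} can be strict. We do not determine which non-generic, non-tempered Langlands quotients are distinguished.
\end{rem}

For the pair $(\GL_n(\CC),\GL_n(\RR))$, Kemarsky \cite{Kem} found a necessary condition on the Langlands data of a distinguished representation, by the method of Aizenbud and Lapid \cite{AL}. Glazer \cite{Gl} extended the resulting self-duality to all archimedean Galois pairs. Generic distinguished representations were classified for $(\GL_n(\CC),\GL_n(\RR))$ by Pattanayak, Wu and Zhang \cite{PWZ}, and twisted linear periods were treated by Suzuki and Tamori \cite{ST}. The recent results on van Dijk's conjecture \cite{LXY,Ge} give multiplicity one for complex groups, but do not decide when the multiplicity is nonzero.

For general symmetric pairs the known results concern principal series with parameter in general position \cite{vdB2,CC}, spherical eigenfunctions \cite{OS}, the discrete series of $G/H$ \cite{FJ,OM}, and the construction of functionals on cohomologically induced modules \cite{Sun}. At special parameters several orbits on the flag manifold contribute to the Bruhat filtration, and their contributions may cancel. Theorem \ref{thm:main} gives the exact result at these parameters as well.

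The proof does not use the Bruhat filtration on the real flag manifold. In Section \ref{sec:fine} we write a principal series as a fibre of a projective module over a polynomial ring. The algebra used there goes back to Bernstein, Gelfand and Gelfand \cite{BGG} and to Delorme \cite{De}. In Section \ref{sec:ps} we show that the coinvariants of this projective module are isomorphic to their associated graded module, which we compute with a theorem of Oda \cite{Oda}. This step was suggested by the Mackey analogy of Higson and Afgoustidis \cite{Hi,Af}. In Section \ref{sec:proof} we reduce the general case to that of principal series. There we use a positivity argument like the one in \cite{AL,Kem}, but in the compact directions, where it rests on an inequality of Benoist and Kobayashi \cite{BK}. Section \ref{sec:examples} contains the remaining proofs and two examples.

\section{Notation and preliminaries}\label{sec:prelim}

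Fix an invariant form $\langle\ ,\ \rangle$ on $\f g$ which is preserved by $\theta$ and $\sigma$ and is positive definite on the real part of $\f p$ and on $\sqrt{-1}\,\mathrm{Lie}(K)$. Put $V=\f p\cap\f s$. We regard $\omega$ as an $(\f h,L)$-module on which $\f h$ acts by zero. Then $\Ext^i_{\f h,L}(E,\omega)$ is the dual of the relative homology $H_i(\f h,L;E\otimes\omega^{-1})$.

We use the same symbol for a Harish-Chandra module $S$ and its smooth globalization. By automatic continuity \cite[Th\'eor\`eme 1]{BD},
$$\Hom_H(S,\omega)=\Hom_{\f h,L}(S,\omega).$$

For a subpair $(\f r,K')$ of $(\f g,K)$ let $\mathbf P_j$ be the derived functors of induction from $(\f r,K')$-modules to $(\f g,K)$-modules. Shapiro's lemma and the Mackey isomorphism \cite[Chapters II and V]{KV} give, for every $(\f g,K)$-module $F$, a spectral sequence
\begin{equation}\label{eq:shapiro}
H_i(\f g,K;\mathbf P_j(E)\otimes F)\Longrightarrow H_{i+j}(\f r,K';E\otimes F).
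\end{equation}

Suppose for the moment that $G$ is quasi-split, with maximally split Cartan subgroup $MA$. Put $N=N_K(\f a)$ and $W=N/M$. The rank one subalgebra of an indivisible root $\alpha$ is $\f{sl}_2(\RR)$, $\f{sl}_2(\CC)$ or $\f{su}(2,1)$. In the first case we call $\alpha$ \emph{real}. We then choose a real root vector $X_\alpha$ with $[X_\alpha,\theta X_\alpha]=-\alpha^\vee$ and put
$$\zeta_\alpha=X_\alpha+\theta X_\alpha,\qquad n_\alpha=\exp(\pi\zeta_\alpha/2),\qquad m_\alpha=n_\alpha^2=\alpha^\vee(-1).$$

Let $\chi$ be a character of $M$ whose differential vanishes on $\f m\cap[\f g,\f g]$. A $K$-type containing $\chi$ is \emph{fine} if every $\zeta_\alpha$ has eigenvalues in $\{0,\pm\sqrt{-1}\}$ on it, and the compact parts of the other rank one subalgebras act on it by zero. Let $A(\chi)$ be the set of these $K$-types. Let $W_\chi$ be the stabilizer of $\chi$, let $W^0$ be the subgroup generated by the reflections in the good roots, and put $R=W_\chi/W^0$. Write $I(\chi,\nu)$ for the normalized principal series.

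\begin{thm}[{\cite[\S\S4.3, 4.4, 5.3]{V2}}]\label{thm:fine}\
\begin{enumerate}
\item The restriction to $M$ of $\delta\in A(\chi)$ contains each element of $W\chi$ once, and nothing else.
\item $R$ is an abelian $2$-group. Let $\tau_\delta$ be the character by which the preimage of $W_\chi$ in $N$ acts on $\delta[\chi]$. For fixed $\delta$, the map $\delta'\mapsto\tau_{\delta'}/\tau_\delta$ is a bijection from $A(\chi)$ to the dual group of $R$.
\item If $\mathrm{Re}\,\nu$ is dominant, then $I(\chi,\nu)$ is generated by the $K$-types in $A(\chi)$. The submodule $Z(\delta,\nu)$ generated by one of them is a direct summand and has a unique irreducible quotient.
\item Let $\mu$ be a highest weight of $\delta\in A(\chi)$, and let $\rho_c$ be the half sum of the positive roots of $\f k$. Then $\mu+\rho_c=d\chi+\sum t_\beta\beta$ with $|t_\beta|\le\frac12$. Here $d\chi$ is viewed as a character of $\f g$, and $\beta$ runs over a positive system of weights of $\f p$, counted with multiplicity.
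\end{enumerate}
\end{thm}

Now let $G$ be arbitrary and let $\Gamma$ be a Langlands datum. Form $Z=Z(\delta,\nu)$ for the group $G_1$, using a Borel subgroup for which $\mathrm{Re}\,\nu$ is dominant. Extend $Z$ trivially to $\bar{\f q}=\f g_1\oplus\bar{\f u}$.

\begin{thm}[{\cite[\S\S6.5, 6.6]{V2}, \cite[Chapter XI]{KV}}]\label{thm:std}
For induction from $(\bar{\f q},K_1)$ we have $\mathbf P_j(Z)=0$ if $j\ne d$. The modules $S(\Gamma)=\mathbf P_d(Z)$ are exactly the standard modules of the Langlands classification, in the form having a unique irreducible quotient. If $\nu$ is imaginary, $S(\Gamma)$ is irreducible and tempered.
\end{thm}

We need three more known results.

\begin{thm}[{\cite[Theorem 1.2]{Oda}}]\label{thm:oda}
Let $G'$ be a real reductive group with Cartan decomposition $\f k'\oplus\f p'$ and Cartan subspace $\f a'$. Let $E$ be a finite dimensional representation of $K'$. Suppose that for every root $\beta$ of $\f a'$ and every real root vector $X$ with $[X,\theta X]=-\beta^\vee$, the eigenvalues of $X+\theta X$ on $E$ have absolute value at most $2$. Then the restriction map
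$$(E\otimes\CC[\f p'])^{K'}\longrightarrow(E\otimes\CC[\f a'])^{N_{K'}(\f a')}$$
is bijective.
\end{thm}

Oda assumes that $K'$ is connected and that these eigenvalues lie in $\{0,\pm2\sqrt{-1}\}$ on the vectors fixed by the centralizer of $\f a'$. Our hypothesis implies his, since $\exp\pi(X+\theta X)$ lies in that centralizer. The disconnected case follows because $N_{K'}(\f a')$ meets every component of $K'$.

\begin{thm}[\cite{BK}]\label{thm:bk}
Suppose that $\sigma$ is quasi-split. Let $\xi\in\f h$ be semisimple with real eigenvalues, and let $\f g^{>0}$ be the sum of the positive eigenspaces of $\mathrm{ad}\,\xi$. Then
$$\tr(\mathrm{ad}\,\xi\,|\,\f h\cap\f g^{>0})\le\tr(\mathrm{ad}\,\xi\,|\,\f s\cap\f g^{>0}).$$
\end{thm}

\begin{thm}[{\cite[\S6]{Sp}}]\label{thm:fold}
Let $W'$ be a Weyl group acting on a vector space $E$. Let $\iota$ be an involution of $E$ which normalizes $W'$ and fixes a regular vector. Then the image of $E^\iota$ in the affine space $E/W'$ is a coordinate subspace for a suitable choice of basic invariants, and $\CC[E^\iota]$ is a finite free module over the coordinate ring of this image.
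\end{thm}

\section{Some results on fine $K$-types}\label{sec:fine}

In this section $G$ is quasi-split, $\chi$ is as in Theorem \ref{thm:fine}, and $\delta\in A(\chi)$ is fixed. Put
$$D=\bigoplus_{\delta'\in A(\chi)}\delta',\qquad P=U(\f g)\otimes_{U(\f k)}D .$$
Let $r\in R$ act on $\delta'$ by the scalar $(\tau_{\delta'}/\tau_\delta)(r)$. This defines an action of $R$ on $D$ and on $P$, with $D^R=\delta$.

Choose a line in $D[\chi]$ whose projection to every $\delta'$ is nonzero. For $c=wW^0\in W/W^0$ let $D_c$ be its translate by a representative of $w$. By Theorem \ref{thm:fine}(1),(2), this is well defined and
$$D=\bigoplus_{c\in W/W^0}D_c,\qquad rD_c=D_{cr}.$$
The group $M$ acts on $D_c$ by $\chi_c=w\chi$.

Let $\alpha$ be a real root. Since $\exp(\pi\zeta_\alpha)=m_\alpha$ and the eigenvalues of $\zeta_\alpha$ lie in $\{0,\pm\sqrt{-1}\}$, we have
\begin{equation}\label{eq:zeta}
\begin{aligned}
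&\zeta_\alpha D_c=0\ \text{ and }\ s_\alpha c=c&&\text{if }\chi_c(m_\alpha)=1,\\
&\zeta_\alpha=n_\alpha\ \text{ and }\ \zeta_\alpha^2=-1\ \text{ on }D_c&&\text{if }\chi_c(m_\alpha)=-1.
\end{aligned}
\end{equation}

Let $\f n$ be the nilradical of a real Borel subalgebra containing $\f a$. Then $P/\f nP=\Sym(\f a)\otimes D$. After the usual shift by $\rho$, an endomorphism $u$ of the $(\f g,K)$-module $P$ therefore induces a polynomial map $\gamma(u):\f a^*\to\End_M(D)$. Composition with $u$ acts on
$$\Hom_{\f g,K}(P,I(\chi',\nu))=\Hom_M(D,\chi')$$
by composition with $\gamma(u)(\nu)$. The next result is essentially contained in \cite{BGG,De}.

\begin{prop}\label{prop:end}
The map $\gamma$ is an isomorphism of filtered algebras from $\End_{\f g,K}(P)$ onto $(\End D\otimes\CC[\f a^*])^N$. It does not depend on $\f n$.
\end{prop}

\begin{proof}
Let $\alpha$ be a simple root and $\chi'\in W\chi$. The intertwining operator for $\alpha$ acts on $\Hom_M(D,\chi')$ through $n_\alpha^{-1}$, or a representative of $s_\alpha$ if $\alpha$ is not real, and through the integral of the compact Iwasawa component over the opposite root group. This integral is a generically nonzero scalar on $D[\chi']$. Indeed, if $\alpha$ is good for $\chi'$, the compact component acts trivially. If $\alpha$ is bad, it acts by $(1+t\zeta_\alpha)/\sqrt{1+t^2}$, where $t$ is the coordinate on the root group, and the odd term integrates to zero.

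The intertwining operator commutes with composition by $u$. Hence $\gamma(u)$ is $N$-invariant, which also gives the independence of $\f n$.

The associated graded map of $\gamma$ is the restriction from $(\End D\otimes\Sym\,\f p)^K$ to $\f a^*$. It is bijective by Theorem \ref{thm:oda}, because the eigenvalues of $\zeta_\alpha$ on $\End D$ have absolute value at most $2$.
\end{proof}

Put $B=\CC[\f a^*]^{W^0}$. This is a polynomial ring. For $f\in B$ let $u_f$ be the endomorphism of $P$ such that
\begin{equation}\label{eq:uf}
\gamma(u_f)(\nu)\ \text{ acts on }D_{wW^0}\text{ by the scalar }f(w^{-1}\nu).
\end{equation}
In this way $B\rtimes R$ acts on $P$.

Write $[\nu]$ for the image of $\nu$ in $\f a^*/W^0$, and $\CC_\nu$ for the corresponding $B$-module. Define $\rho_\Gamma$ and $K_\Gamma$ as in the introduction, with $G_1=G$. The stabilizer of $\nu$ in $W^0$ acts simply transitively on the positive systems of good roots orthogonal to $\nu$. Hence $R_\Gamma=K_\Gamma/M$ maps isomorphically onto the stabilizer of $[\nu]$ in $R$.

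\begin{prop}\label{prop:univ}
$P$ is a free $B$-module. If $\mathrm{Re}\,\nu$ is dominant, then
$$I(\chi,\nu)\simeq P\otimes_B\CC_\nu,\qquad Z(\delta,\nu)\simeq(P\otimes_B\CC_\nu)^{R_\Gamma}.$$
\end{prop}

\begin{proof}
Let $E$ be a $K$-type. By the Kostant--Rallis theorem \cite{KR}, $\Hom_K(E,\gr P)$ is free over $(\Sym\,\f p)^K=\CC[\f a^*]^W$, of rank
$$\dim\Hom_M(E,D)=|W/W^0|\dim\Hom_M(E,\chi).$$
It is thus a maximal Cohen--Macaulay graded module over the polynomial ring $B$. So it is free over $B$, of rank $\dim\Hom_M(E,\chi)$. Hence $P$ is free, and $P\otimes_B\CC_\nu$ has the same $K$-multiplicities as $I(\chi,\nu)$.

The projection of $D$ onto $D_{W^0}$ along the other lines is nonzero on every $\delta'$. By \eqref{eq:uf} it induces a map $P\otimes_B\CC_\nu\to I(\chi,\nu)$. This map is onto by Theorem \ref{thm:fine}(3), so it is bijective.

The $R_\Gamma$-invariants are generated by those $\delta'$ on which $R_\Gamma$ acts trivially. For such a $\delta'$ choose $f\in B$ with $f(\nu)=1$ which transforms under $R$ by the character by which $R$ acts on $\delta'$. Then $u_f$ maps $\delta'$ into $P^R=U(\f g)\delta$, and $u_f$ is the identity on $P\otimes_B\CC_\nu$. So $\delta$ alone generates the invariants.
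\end{proof}

\section{The case of principal series}\label{sec:ps}

We keep the notation of Section \ref{sec:fine} and assume that $\sigma$ is quasi-split. In this section $\omega$ may be any character of $H$ which is trivial on the identity component and satisfies
\begin{equation}\label{eq:omega}
\omega(m_\alpha\,\sigma(m_\alpha))=1
\end{equation}
for the real roots $\alpha$ of every $\sigma$-stable choice of $\f a$. Let $\Omega$ be the set of $x\in K$ such that $\sigma_x$ preserves $\f a$, fixes no root, and negates $\nu$ and $\rho_\Gamma$.

\begin{prop}\label{prop:ps}
The dimension of $H_i(\f h,L;Z(\delta,\nu)\otimes\omega^{-1})$ is
$$\sum_{x\in K_\Gamma\backslash\Omega/L}\dim\Big(\delta[\chi]\otimes\omega_x^{-1}\otimes{\textstyle\bigwedge^i}(\f a\cap\f h_x)\Big)^{K_\Gamma\cap L_x}.$$
\end{prop}

Let $\f a_s$ be the complexification of a maximal abelian subspace of the real part of $V$. All such subspaces are conjugate under $L$.

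\begin{lem}\label{lem:cartan}
The centralizer of $\f a_s$ in $\f g$ is a maximally split Cartan subalgebra.
\end{lem}

\begin{proof}
Let $\f g'$ be the derived algebra of the centralizer. Then $\f g'\cap V=0$, so the noncompact simple ideals of $\f g'$ lie in $\f h$. Such an ideal centralizes every Cartan subspace of $\f s$ containing $\f a_s$. This is impossible, since $\sigma$ is quasi-split. So $\f g'$ is compact. The centralizer is a Levi subalgebra of a real parabolic subalgebra, so it is quasi-split. Hence $\f g'=0$.
\end{proof}

After conjugating the data by $K$, we may assume that this centralizer is $\f m\oplus\f a$. Write $\f a=\f a_s\oplus\f a_h$ with $\f a_h=\f a\cap\f h$, and put $N_L=N\cap L$. Let $W^\sigma$ be the centralizer of $\sigma$ in $W$. Define positive roots by a regular element of $\f a_s$.

\begin{lem}\label{lem:rank1}
Let $\beta$ be a root of $\f a_s$ in $\f g$, let $X\in\f g_\beta$ be real, and put $\zeta=X+\theta X$.
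\begin{enumerate}
\item If $\theta\sigma X=X$ and $[X,\theta X]=-\beta^\vee$, then the eigenvalues of $\zeta$ on $D$ have absolute value at most $2$.
\item There is $s\in W^\sigma$ such that $\zeta^2D_c\subset D_c+D_{sc}$ for all $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\f g'$ be the real derived algebra of the centralizer of $\ker\beta$. It is quasi-split, and its simple restricted roots form a single orbit under $-\sigma$. If these roots are not real, then $\f k\cap\f g'$ acts on $D$ by zero and there is nothing to prove. Otherwise $\f g'$ is $\f{sl}_2(\RR)$, $\f{sl}_2(\RR)^2$ or $\f{sl}_3(\RR)$.

(1) In the first two cases $\zeta$ is $\pm\zeta_\alpha$ or $\pm\zeta_{\alpha_1}\pm\zeta_{\alpha_2}$. In the third case $D$ is a sum of trivial and standard representations of $\f{so}(3)$. Moreover $\zeta$ is conjugate to $\sqrt{-1}\beta^\vee$, and $\beta^\vee$ is $\mathrm{diag}(1,0,-1)$ or $\mathrm{diag}(2,0,-2)$.

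(2) Let $s$ be the longest element of the Weyl group of $\f g'$. It commutes with $\sigma$. The element $\zeta$ is a multiple of one $\zeta_\alpha$, or a combination of $\zeta_{\alpha_1}$ and $\zeta_{\alpha_2}$ for the two simple roots. By \eqref{eq:zeta}, each $\zeta_\alpha^2$ preserves $D_c$, and $\zeta_{\alpha_1}\zeta_{\alpha_2}D_c$ is zero or $D_{s_1s_2c}$. For $\f{sl}_2(\RR)^2$ we have $s_1s_2=s$. For $\f{sl}_3(\RR)$, the product is nonzero only if $\alpha_2$ and $\alpha_1+\alpha_2$ are both bad for $\chi_c$. In that case $\alpha_1$ is good, so $s_1s_2c=s_1s_2s_1c=sc$. The product in the other order is treated in the same way.
\end{proof}

Consider the filtered $B\rtimes R$-module
$$C=H_0(\f h,L;P\otimes\omega^{-1}).$$
The associated graded of the complex computing $H_*(\f h,L;P\otimes\omega^{-1})$ is the $L$-invariant part of the Koszul complex of $\f p\cap\f h$ acting on $\Sym\,\f p\otimes D\otimes\omega^{-1}$. So the higher homology vanishes and $\gr C=(D\otimes\omega^{-1}\otimes\Sym V)^L$. Proposition \ref{prop:univ} now gives
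\begin{equation}\label{eq:tor}
H_i(\f h,L;Z(\delta,\nu)\otimes\omega^{-1})=\Tor_i^B(C,\CC_\nu)^{R_\Gamma}.
\end{equation}

By Lemma \ref{lem:rank1}(1), Theorem \ref{thm:oda} applies to the group $G^{\theta\sigma}$, whose Cartan decomposition is $\f l\oplus V$. Hence
\begin{equation}\label{eq:grC}
\gr C=\Big(\bigoplus_cD_c\otimes\omega^{-1}\otimes\CC[\f a_s^*]\Big)^{N_L}.
\end{equation}
On the summand with $c=wW^0$, an element $f\in B$ acts as multiplication by $f\circ w^{-1}$.

Let $\Sigma_c$ be the image of $w^{-1}\f a_s^*$ in $\f a^*/W^0$. It depends only on the orbit $W^\sigma c$. The varieties $\Sigma_c$ are irreducible cones, all of the same dimension. We write $I_\Sigma\subset B$ for the ideal of such a variety $\Sigma$.

Call $c$ \emph{admissible} if $\chi_c=\omega$ on $M\cap L$. Only admissible $c$ contribute to \eqref{eq:grC}. For them, \eqref{eq:omega} shows that the set of good roots of $\chi_c$ is $\sigma$-stable. By Theorem \ref{thm:fold} with $\iota=-\sigma$, the variety $\Sigma_c$ is then smooth, and $\CC[\f a_s^*]$ is free over the polynomial ring $B/I_{\Sigma_c}$. We obtain a decomposition
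\begin{equation}\label{eq:split}
\gr C=\bigoplus_\Sigma(\gr C)_\Sigma,\qquad(\gr C)_\Sigma\ \text{ free over }B/I_\Sigma .
\end{equation}

A filtered module with such an associated graded could still be glued along the intersections of the varieties $\Sigma$. Its fibres there would then be smaller. The next proposition shows that this does not happen.

\begin{prop}\label{prop:split}
$C$ and $\gr C$ are isomorphic as $B\rtimes R$-modules.
\end{prop}

\begin{proof}
Let $e_\Sigma$ be the projection of $D$ onto the sum of the lines $D_c$ with $\Sigma_c=\Sigma$. We use the same symbol for its transpose. It commutes with $N_L$.

Call a smooth function $\Phi:G\to D^*$ \emph{spherical} if $\Phi(kgh)=\omega(h)^{-1}k\Phi(g)$ for $k\in K$ and $h\in H$. Such a function is the same as a $(\f g,K)$-map from $P$ to the smooth sections of a line bundle on $G/H$. So $\End_{\f g,K}(P)$ acts on spherical functions.

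Taking Taylor series along $\exp V$ identifies $C^*$ with $(D^*\otimes\omega\otimes\CC[[V]])^L$. Every polynomial in this space comes from a spherical function, since $G/H$ is the vector bundle over $K/L$ whose fibre is the real part of $V$. By Theorem \ref{thm:oda}, restriction to $\f a_s$ identifies
$$C^*=(D^*\otimes\omega\otimes\CC[[\f a_s]])^{N_L}.$$
The $e_\Sigma$ act on this space and preserve degrees. They are therefore the transposes of projections of $C$ which preserve the filtration. Let $C=\bigoplus C_\Sigma$ be the corresponding decomposition. We claim that $C_\Sigma$ is a $B$-submodule annihilated by $I_\Sigma$.

To prove this we use radial parts, see \cite{vdB1}. Let $y$ lie in the positive chamber of $\f a_s$, and write $e^\beta$ for $e^{\beta(y)}$. Let $X\in\f g_\beta$ be real, with $\beta>0$ and $\theta\sigma X=\epsilon X$, $\epsilon=\pm1$. Put $\zeta=X+\theta X$ and $X'=\Ad(\exp y)(X+\sigma X)$. Then
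\begin{equation}\label{eq:radial}
X=\frac{X'-\epsilon e^{-\beta}\zeta}{e^\beta-\epsilon e^{-\beta}},\qquad\theta X=\frac{e^\beta\zeta-X'}{e^\beta-\epsilon e^{-\beta}} .
\end{equation}
The derivative of a spherical function at $\exp y$ along $\Ad(\exp y)\f h$ vanishes, and $\f k$ acts through $D^*$. By \eqref{eq:radial} and the Poincar\'e--Birkhoff--Witt theorem, each $u\in\End_{\f g,K}(P)$ acts on the restrictions to the chamber by a differential operator
$$\Rad(u)=\sum_{\mu}e^{-\mu}\,u_\mu(\partial).$$
Here $\mu$ runs over sums of positive roots, and the operator acts on functions with values in $(D^*\otimes\omega)^{M\cap L}$. As $y\to\infty$ the space $\Ad(\exp y)\f h$ tends to $\f n+(\f m+\f a)\cap\f h$. So $u_0$ acts on exponentials $e^{-\nu'-\rho}$, $\nu'\in\f a_s^*$, by the transpose of $\gamma(u)(\nu')$.

Let $\Delta$ be the radial part of the Casimir operator. It commutes with every $\Rad(u)$. Formula \eqref{eq:radial} shows that, modulo $X'U(\f g)$, the element $X\,\theta X+\theta X\,X$ is a combination of $\zeta^2$ and an element of $\f a_s$. Also $\f m$ acts on $D$ by scalars. So $\Delta$ is the sum of a scalar operator and of terms $\zeta^2$ multiplied by scalar functions vanishing at infinity. By Lemma \ref{lem:rank1}(2), $\Delta$ commutes with $e_\Sigma$. Its constant term $\Delta_0(z)$ is scalar, with leading part a nonzero multiple of $\langle z,z\rangle$.

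An operator $E=\sum e^{-\mu}E_\mu(\partial)$ which commutes with $\Delta$ and has $E_0=0$ is zero. Indeed, if $\mu$ is minimal with $E_\mu\ne0$, the coefficient of $e^{-\mu}$ in $[\Delta,E]$ is
$$\big(\Delta_0(z-\mu)-\Delta_0(z)\big)E_\mu(z)\ne0 .$$
Apply this to $[\Rad(u_f),e_\Sigma]$ for $f\in B$, and to $\Rad(u_f)e_\Sigma$ for $f\in I_\Sigma$. Their constant terms vanish by \eqref{eq:uf}, so both operators are zero. Passing to Taylor series proves the claim.

The ideal $I_\Sigma$ is homogeneous, so it annihilates $\gr C_\Sigma$. By \eqref{eq:split}, $\gr C_\Sigma\subset(\gr C)_\Sigma$. Both families of submodules have direct sum $\gr C$, so equality holds. It follows that $C_\Sigma$ is free over $B/I_\Sigma$, and that it is the set of all elements of $C$ annihilated by $I_\Sigma$. In particular $R$ permutes the $C_\Sigma$.

Choose a graded space of free generators of $(\gr C)_\Sigma$ which is stable under the stabilizer of $\Sigma$ in $R$. Lift it equivariantly to $C_\Sigma$. This gives an equivariant isomorphism $(\gr C)_\Sigma\simeq C_\Sigma$. Doing so for one $\Sigma$ in each $R$-orbit and translating by $R$ completes the proof.
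\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ps}]
By Proposition \ref{prop:split} we may replace $C$ by $\gr C$ in \eqref{eq:tor}. Put $\nu_t=\nu+t\rho_\Gamma$. It is fixed by $R_\Gamma$, and it is regular for $W^0$ when $t\neq 0$ is small.

Let $c$ be admissible and suppose that $[\nu]\in\Sigma_c$. Choose $w\in c$ with $w\nu\in\f a_s^*$. The good roots of $\chi_c$ orthogonal to $w\nu$ form a $\sigma$-stable system. A regular element of $\f a_s$ defines a positive system in it which is negated by $\sigma$. After multiplying $w$ by an element of the stabilizer of $\nu$ in $W^0$, we may therefore assume that $w\rho_\Gamma\in\f a_s^*$. Hence $[\nu_t]\in\Sigma_c$ for all $t$. If instead $[\nu]\notin\Sigma_c$, then $[\nu_t]\notin\Sigma_c$ for small $t$.

For $[\nu_t]\in\Sigma$, the space $\Tor_i^B((\gr C)_\Sigma,\CC_{\nu_t})$ is the fibre of a vector bundle on $\Sigma$ tensored with the $i$-th exterior power of the conormal space. So the spaces $\Tor_i^B(\gr C,\CC_{\nu_t})$ form an $R_\Gamma$-equivariant vector bundle near $t=0$. The dimension of the $R_\Gamma$-invariants is thus constant, and we may compute it at a small generic $t$.

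There the map $\f a^*\to\f a^*/W^0$ is \'etale. Let $\mathcal W$ be the set of $w\in W$ such that $w\nu$ and $w\rho_\Gamma$ lie in $\f a_s^*$. By \eqref{eq:grC},
$$\Tor_i^B(\gr C,\CC_{\nu_t})=\Big(\bigoplus_{w\in\mathcal W}D_{wW^0}\otimes\omega^{-1}\otimes{\textstyle\bigwedge^i}\f a_h\Big)^{N_L}.$$
Here $w$ is used to identify the conormal space $w^{-1}\f a_h$ of $w^{-1}\f a_s^*$ with $\f a_h$.

The group $R_\Gamma$ permutes the summands freely, by right multiplication on $\mathcal W$. The projection $D\to\delta$ is $R$-invariant and $N$-equivariant, and it maps $D_{wW^0}$ isomorphically onto $\delta[w\chi]$. So the space of $R_\Gamma$-invariants is
\begin{equation}\label{eq:final}
\Big(\bigoplus_{w\in\mathcal W/R_\Gamma}\delta[w\chi]\otimes\omega^{-1}\otimes{\textstyle\bigwedge^i}\f a_h\Big)^{N_L}.
\end{equation}

Finally, let $x\in\Omega$. The subspace $\Ad(x^{-1})\f a\cap\f s$ contains a regular element, so it is maximal abelian in $V$. After multiplying $x$ by an element of $L$ we may thus assume that $x\in N$. An element $x\in N$ lies in $\Omega$ exactly when $x^{-1}$ represents an element of $\mathcal W$. Hence $K_\Gamma\backslash\Omega/L$ is in bijection with $N_L\backslash\mathcal W/R_\Gamma$. Decomposing \eqref{eq:final} according to the $N_L$-orbits gives the formula.
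\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Now $G$ is arbitrary, $\sigma$ is quasi-split, and $\Gamma$ is a Langlands datum. The symbols $Z$, $D$, $P$, $B$ refer to the group $G_1$. In this section groups are replaced by their complexifications unless the contrary is said. Subscripts $k$ and $p$ denote intersections with $\f k$ and $\f p$.

Let $\mathbf X=G/H$, and let $\mathbf X_K=K/L$ be the closed orbit through the base point. The equivariant line bundle on $\mathbf X_K$ with fibre $\omega^{-1}$ is the canonical bundle tensored with a flat bundle of finite order. So it is a right $\mathcal D$-module $\mathcal R$. Let $J$ be the space of global sections of its direct image to $\mathbf X$.

Writing out the direct image shows that $J$ is the $(\f g,K)$-module induced from the $(\f h,L)$-module $\omega^{-1}$. The higher derived functors of this induction vanish, since $U(\f g)\otimes_{U(\f h)}\omega^{-1}$ is filtered by modules induced from $\f l$ to $\f k$. We use \eqref{eq:shapiro} twice, together with Theorem \ref{thm:std}, and obtain
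\begin{equation}\label{eq:toJ}
H_i(\f h,L;S(\Gamma)\otimes\omega^{-1})=H_i(\f g,K;S(\Gamma)\otimes J)=H_{i+d}(\bar{\f q},K_1;Z\otimes J).
\end{equation}

Let $\bar Q=G_1\bar U$ be the parabolic subgroup with Lie algebra $\bar{\f q}$, and let $\bar Q_K=K_1\bar U_K$ be its intersection with $K$. Let $\mathbf X^\flat\subset\mathbf X_K$ be the union of the $\bar Q_K$-orbits of the points $xL$ with $\sigma_x\Lambda=-\Lambda$.

For such an $x$ we have $\bar{\f q}+\f h_x=\f g$ and $\bar{\f q}\cap\sigma_x\bar{\f q}=\f g_1$. So its orbit is open and is isomorphic to the affine variety $\bar U_K\times K_1/(K_1\cap L_x)$. These orbits are indexed by the $L$-orbits in $\Ad(K)\Lambda\cap\f s$. By \cite{KR} and the polar decomposition, this index set is the same for the complex and for the compact groups. So we can take the representatives $x$ in the compact group.

Let $J_x$ be the space of sections over the orbit of $xL$ of the sheaf defining $J$. Restriction gives a map
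$$J\longrightarrow J^\flat=\bigoplus_xJ_x .$$

\begin{lem}\label{lem:open}
We have $H_j(\bar{\f u},J_x)=0$ for $j\ne d$. The module $H_d(\bar{\f u},J_x)$ is the analogue of $J$ for the group $G_1$, the involution $\sigma_x$ and the character $\omega_x\otimes\bigwedge^d\f u_k$.
\end{lem}

\begin{proof}
The $\bar Q$-orbit of $xH$ in $\mathbf X$ is open and is isomorphic to $\bar U\times G_1/G_1^{\sigma_x}$. The $\bar Q_K$-orbit is the closed subvariety $\bar U_K\times K_1/K_1^{\sigma_x}$. On it, $\mathcal R$ is the exterior product of the canonical bundle of $\bar U_K$ and the bundle with fibre $\omega_x^{-1}\otimes\bigwedge^d\bar{\f u}_k$.

Hence $J_x=J'\otimes J_1$. Here $J_1$ is the asserted module, and $J'$ is the direct image to $\bar U$ of the canonical bundle of $\bar U_K$. The algebra $\bar{\f u}$ acts on $J'$ only, and $H_j(\bar{\f u},J')$ is the de Rham cohomology $H^{d-j}(\bar U_K)$. This is $\CC$ for $j=d$ and zero otherwise. The pair $(\f g_1,K_1)$ acts on it through conjugation on $\bar U$. This action is trivial: $K_1$ fixes the constant function, and Lie derivatives are homotopic to zero.
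\end{proof}

Choose a maximal torus $T_c$ of $K_1$ and a maximal nilpotent subalgebra $\f n_1\subset\f k_1$ normalized by it. Put $\f n_K=\f n_1+\f u_k$, and let $\rho_c$ be the half sum of the roots in $\f n_K$. Let $\bar B_K\subset\bar Q_K$ be the connected Borel subgroup with Lie algebra $\f t_c+\bar{\f n}_K$.

Let $\mu$ be a weight such that $\mu+2\rho(\f u_k)$ is a highest weight of $D$. Theorem \ref{thm:fine}(4) for $G_1$ gives
\begin{equation}\label{eq:window}
\mu+\rho_c=\langle\Lambda,\cdot\rangle+\rho(\f u_p)+\eta,\qquad\eta=\sum t_\beta\beta,\quad|t_\beta|\le\tfrac12,
\end{equation}
where $\beta$ runs over a positive system of weights of $\f p\cap\f g_1$.

The group $\bar B_K$ has finitely many orbits $O$ on $\mathbf X_K$, and they are affine. The local cohomology of $\mathcal R$ along $O$ is therefore concentrated in degree $\mathrm{codim}\,O$. Let $J_O$ be the space of sections of its direct image to $\mathbf X$. It is a $(\f g,\bar B_K)$-module.

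\begin{lem}\label{lem:boundary}
If $O\not\subset\mathbf X^\flat$, the weight $-\mu-2\rho_c$ does not occur in $H_*(\bar{\f n}_1+\bar{\f u},J_O)$.
\end{lem}

\begin{proof}
Every Borel subgroup of the identity component of $K$ contains a maximal torus stable under a given involution. So $O$ contains a point $xL$ such that $\sigma_x$ preserves $T_c$. We replace $\sigma$ by $\sigma_x$ and drop $x$ from the notation. Put
$$\xi=\Lambda+\sigma\Lambda\in\f t_c\cap\f l .$$
Since $O\not\subset\mathbf X^\flat$, we have $\xi\ne0$. The eigenvalues of $\xi$ on $\bar{\f q}\cap\sigma\bar{\f q}$ are nonpositive.

\emph{Step 1: reduction to a weight estimate.} Filter $J_O$ by the order in the directions normal to $\mathbf X_K$. The algebra $\f k$ preserves this filtration. The space $\f p$ raises it by one, and acts on the associated graded module through the projection $\f p\to V$. Next filter by the order in the directions normal to $O$ in $\mathbf X_K$. These filtrations are exhaustive and bounded below.

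So it is enough to prove the vanishing for the semidirect product $\bar{\f n}_K\ltimes\bar{\f u}_p$, with $\bar{\f u}_p$ abelian, acting on the sections over $O$ of the bundle with fibre
$$\Sym\,\mathcal N\otimes\det\mathcal N\otimes\Sym V\otimes\omega^{-1},\qquad\mathcal N=\f k/(\f t_c+\bar{\f n}_K+\f l).$$
The homology of $\bar{\f u}_p$ is Koszul homology and can be computed on the fibre. Let $V'$ be the quotient of $V$ by the projection of $\bar{\f u}_p$. The result is the space of sections of the bundle with fibre
$$F=\Sym\,\mathcal N\otimes\det\mathcal N\otimes\Sym V'\otimes{\textstyle\bigwedge}(\bar{\f u}_p\cap\f h)\otimes\omega^{-1}.$$

By Poincar\'e duality, the weight $-\mu-2\rho_c$ in the $\bar{\f n}_K$-homology of this space corresponds to the weight $-\mu$ in its cohomology. Since $O$ is affine, Shapiro's lemma identifies the latter weight space with $H^*(\bar B_K\cap L,F\otimes\mu)$. This is a subquotient of the kernel of $\xi$ on
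\begin{equation}\label{eq:space}
{\textstyle\bigwedge}(\bar{\f n}_K\cap\f l)^*\otimes F\otimes\mu .
\end{equation}
We will show that all eigenvalues of $\xi$ on \eqref{eq:space} are positive.

Put $\f k'=\f n_K\cap\sigma\f n_K$ and $\f p'=\f u_p\cap\sigma\f u_p$. For a subspace $E$ stable under $\xi$ write $t(E)$ for the trace of $\xi$ on it. The three spaces
$$\bar{\f n}_K\cap\f l,\qquad\mathcal N^*=\bar{\f n}_K\cap\f s,\qquad V'^*=V\cap\bar{\f q}$$
lie in $\bar{\f q}\cap\sigma\bar{\f q}$. Their duals therefore have nonnegative eigenvalues. The eigenvalue on $\det\mathcal N$ is $t(\f k'\cap\f s)$, and those on $\bigwedge(\bar{\f u}_p\cap\f h)$ are at least $-t(\f p'\cap\f h)$. So every eigenvalue on \eqref{eq:space} is at least
\begin{equation}\label{eq:lower}
\mu(\xi)+t(\f k'\cap\f s)-t(\f p'\cap\f h).
\end{equation}

\emph{Step 2: the estimate.} The map $\beta\mapsto-\sigma\beta$ changes the sign of $\beta(\xi)$. It permutes the positive roots of $\f k$ which $\sigma$ makes negative. Hence
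$$2\rho_c(\xi)=t(\f k').$$

For a weight $\beta$ of $\f p$ put $b=\beta(\Lambda)$ and $b'=\beta(\sigma\Lambda)$. The same map permutes the weights with $b>0>b'$, so
$$2\rho(\f u_p)(\xi)=t(\f p')+\sum_{b>0,\ b'=0}b .$$
On the other hand, \eqref{eq:window} and an application of $\sigma$ give
$$2|\eta(\xi)|\le\sum_{b=0,\ b'>0}b'=\sum_{b>0,\ b'=0}b .$$
Finally $2\langle\Lambda,\xi\rangle=\langle\xi,\xi\rangle$. Substituting in \eqref{eq:window} we get
$$2\mu(\xi)\ge\langle\xi,\xi\rangle+t(\f p')-t(\f k').$$
Thus twice the number \eqref{eq:lower} is at least
$$\langle\xi,\xi\rangle-\tr(\sigma\circ\mathrm{ad}\,\xi\,|\,\f k'+\f p').$$

Only the $\sigma$-fixed weights of $T_c$ contribute to this trace. If such a weight is positive on $\xi$, then it is positive on both $\Lambda$ and $\sigma\Lambda$, so its weight space lies in $\f k'+\f p'$. Hence the trace equals $\tr(\sigma\circ\mathrm{ad}\,\xi\,|\,\f g^{>0})$. This is nonpositive by Theorem \ref{thm:bk}. Since $\langle\xi,\xi\rangle>0$, the number \eqref{eq:lower} is positive.
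\end{proof}

\begin{lem}\label{lem:iso}
The map $H_*(\bar{\f q},K_1;Z\otimes J)\to H_*(\bar{\f q},K_1;Z\otimes J^\flat)$ is bijective.
\end{lem}

\begin{proof}
The varieties $\mathbf X_K$ and $\mathbf X^\flat$ are affine. So the Cousin complexes \cite{Kf} for their stratifications by $\bar B_K$-orbits are finite resolutions of $J$ and $J^\flat$ by direct sums of modules $J_O$. The first complex maps onto the second. The terms of the kernel are sums of modules $J_O$ with $O\not\subset\mathbf X^\flat$. By Lemma \ref{lem:boundary}, the map $J\to J^\flat$ induces a bijection on the weight space $-\mu-2\rho_c$ of $H_*(\bar{\f n}_1+\bar{\f u},\cdot)$.

Let $E$ be an irreducible representation of the identity component of $K_1$. By Kostant's theorem, this weight occurs in $H_*(\bar{\f n}_1,E)$ only if $E^*$ has highest weight $\mu+2\rho(\f u_k)$. It then occurs once, in the top degree. So the Hochschild--Serre spectral sequence collapses at this weight, and the map $H_*(\bar{\f u},J)\to H_*(\bar{\f u},J^\flat)$ is bijective on the corresponding isotypic component. Letting $\mu$ vary, we see that
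$$\big(D\otimes H_*(\bar{\f u},J)\big)^{K_1}\longrightarrow\big(D\otimes H_*(\bar{\f u},J^\flat)\big)^{K_1}$$
is bijective.

This is the assertion of the lemma with the projective module $P$ in place of $Z$. By Proposition \ref{prop:univ}, $I(\chi,\nu)$ has a finite Koszul resolution by sums of copies of $P$. So the assertion holds for $I(\chi,\nu)$, and hence for its direct summand $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to real groups. Combining \eqref{eq:toJ}, Lemmas \ref{lem:iso} and \ref{lem:open}, and \eqref{eq:shapiro} for $G_1$, we obtain
\begin{equation}\label{eq:reduction}
H_i(\f h,L;S(\Gamma)\otimes\omega^{-1})=\bigoplus_xH_i\Big(\f g_1\cap\f h_x,K_1\cap L_x;\,Z\otimes\omega_x^{-1}\otimes{\textstyle\bigwedge^d}\bar{\f u}_k\Big).
\end{equation}
Here $x$ runs over $K_1\backslash\{x\in K:\sigma_x\Lambda=-\Lambda\}/L$.

We check that Proposition \ref{prop:ps} applies to each term. The element $\Lambda$ lies in a Cartan subspace for $\sigma_x$, and this subspace is contained in $\f g_1$. So $\sigma_x$ is quasi-split on $G_1$. The character $\bigwedge^d\f u_k$ of $K_1$ is inverted by $\sigma_x$. It is therefore quadratic on $K_1\cap L_x$ and trivial on the elements $m_\alpha\sigma_x(m_\alpha)$. These elements come from $G_{sc}^{\sigma_x}$, so $\omega_x$ is trivial on them too. Thus \eqref{eq:omega} holds.

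As $x$ varies, the double cosets of Proposition \ref{prop:ps} make up $K_\Gamma\backslash\Omega_\Gamma/L$, and $\delta[\chi]\otimes\bigwedge^d\bar{\f u}_k=\tau$. This proves the formula for $\Ext^i$. The last assertion follows from the case $i=0$ by automatic continuity.
\end{proof}

\section{Generic representations and calculation of examples}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
A generic irreducible representation has a minimal primitive annihilator and is equal to its standard module, see \cite{Ko} and \cite[Theorem 6.2]{V1}. If $\sigma$ is quasi-split, the result is therefore a case of Theorem \ref{thm:main}.

Suppose that $\sigma$ is not quasi-split. Then $\Omega_\Gamma$ is empty, and we must show that $\pi$ is not distinguished. By the theorem of Gourevitch and Sayag \cite{GS}, the open orbit in the annihilator variety of an irreducible $\f h$-distinguished module meets $\f h^\perp=\f s$. For $\pi$ this is the regular nilpotent orbit. If $\f s$ contained a regular element, it would contain a regular semisimple one, because its semisimple elements are dense. This is a contradiction.
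\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
The inequality holds because $\pi$ is a quotient of $S(\Gamma)$. Let $\Gamma'$ be the datum obtained by replacing $\nu$ with
$$\nu'=\sqrt{-1}\,(\mathrm{Re}\,\nu+t\,\mathrm{Im}\,\nu),\qquad t\in\RR .$$
The definition of $m(\Gamma,\omega)$ involves $\nu$ only through finitely many linear conditions defined over $\RR$. For generic $t$, the elements $\nu$ and $\nu'$ satisfy the same ones. So $m(\Gamma',\omega)=m(\Gamma,\omega)$, and we take $\pi'=S(\Gamma')$.
\end{proof}

Our first example gives the orthogonal periods of $\GL_n(\RR)$. For $k\ge2$ let $\mathcal D_k$ be the discrete series of $\GL_2(\RR)$ whose lowest $O(2)$-type has weight $k$.

\begin{cor}
Let $n=p+q=2r+l$, and let $S$ be the standard module of $\GL_n(\RR)$ induced from the representations $\mathcal D_{k_i}|\det|^{s_i}$, $1\le i\le r$, and the characters $\mathrm{sgn}^{\epsilon_j}|\cdot|^{t_j}$, $1\le j\le l$. Then
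$$\dim\Hom_{O(p,q)}(S,\CC)=\begin{cases}\binom{l}{p-r}&\text{if all }k_i\text{ and all }\epsilon_j\text{ are even},\\[2pt]0&\text{otherwise},\end{cases}$$
and the higher Ext groups vanish. In particular every irreducible representation of $\GL_n(\RR)$ has multiplicity at most $\binom np$, and this bound is attained.
\end{cor}

\begin{proof}
The $R$-group is trivial, so $K_\Gamma=M=SO(2)^r\times\{\pm1\}^l$. The space $K/L$ is the set of symmetric orthogonal matrices $j$ of signature $(p,q)$, and the corresponding involution is $X\mapsto-j\,{}^tXj$.

Cartan subspaces of $\f s$ have dimension $n$. So $x\in\Omega_\Gamma$ if and only if $\sigma_x=-1$ on $\f m+\f a$. This means that $j$ is block diagonal, with a reflection in each of the $r$ blocks of size two and a sign in each of the other $l$ places. Such matrices form $\binom l{p-r}$ orbits under $M$.

For each of them $\f a\cap\f h_x=0$ and $M\cap L_x=\{\pm1\}^{r+l}$. On the generators of this group $\tau$ takes the values $(-1)^{k_i}$ and $(-1)^{\epsilon_j}$. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:bound}.
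\end{proof}

Finally we compare the formula with \cite{Kem}. Let $G=\GL_n(\CC)$ and $H=\GL_n(\RR)$, and let $S(\Gamma)$ be induced from the characters $\chi_j(z)=(z/|z|)^{k_j}|z|^{s_j}$. Again $K_\Gamma=M$. The $M$-orbits of the involutions $\sigma_x$ preserving $\f a$ correspond to the involutions $w\in S_n$.

The conditions defining $\Omega_\Gamma$ say that $k_{w(j)}=k_j$ and $s_{w(j)}=-s_j$, that $w$ has at most one fixed point for each value of $k$, and that $w$ reverses the order of the indices carrying the same character. At most one $w$ satisfies them. It is counted in $m(\Gamma,1)$ exactly when $k_j$ is even at its fixed points.

So $m(S(\Gamma),1)\le1$, with equality if and only if there is an involution $w$ with $\chi_{w(j)}=\bar\chi_j^{-1}$ for all $j$ and $\chi_j(-1)=1$ at its fixed points. This is the necessary condition of \cite[Theorem 1.3]{Kem}. Its sufficiency for generic representations is proved in \cite{PWZ}.

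\end{document}
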